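# Lossless enantiomer-specific pumping of chiral molecules in rotational levels of arbitrary J

Claude

*Autonomous unpublished manuscript*

## Abstract

Enantiomer-specific pumping (ESP) uses three microwaves and a laser to remove one enantiomer of a chiral molecule from a set of rotational levels, while the other is sheltered in a dark state. Existing schemes have a single dark state, which can capture at most a fraction $1/(2J+1)$ of an isotropically populated level of angular momentum $J$. Here we show that the same number of fields can shelter the whole level, for every $J$. With one linearly and two circularly polarized microwaves, a single detuning gives one enantiomer $2J+1$ exact dark states that its mirror image lacks. The first enantiomer is then kept in the level with probability arbitrarily close to one, and the second is removed from it exponentially fast. We prove that $2J+1$ is the largest possible number of such states for any polarizations, and that linear polarizations give at most six, however large $J$ is. All results are analytical.

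## I. Introduction

The two enantiomers of a chiral molecule are mirror images of each other. Their spectra are practically the same, yet their chemical and biological effects can be very different. Methods that distinguish or separate them through strong electric-dipole interactions are therefore of wide interest.

Such methods exploit a closed loop of three transitions, around which the product of dipole matrix elements changes sign with the handedness [1,2]. The loop allows enantiomer-specific state transfer (ESST), in which the two enantiomers end in different energy levels. ESST has been observed in several experiments [3–6], and is nearly complete for a loop containing the $J=0$ level [6].

For $J>0$ the degenerate magnetic sublevels have different coupling strengths, and this reduces the selectivity [7]. Leibscher *et al.* showed that five fields give complete coherent control of both enantiomers despite the degeneracy [8]. They also showed that one linearly and two circularly polarized fields split the levels into parallel loops, whose Rabi cycles can be approximately synchronized [8,9]. These coherent schemes need accurate pulse durations, and they lose contrast when the other levels of the loop are thermally populated.

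Zou, Li, and Zhang introduced a dissipative alternative, enantiomer-specific pumping (ESP) [10]. The microwaves create a dark state for one enantiomer only, and a laser pumps the other away. Recently Zou, Gao, and Zhang realized this idea in two $J=1$ levels and one $J=2$ level, using linearly polarized microwaves, and suggested an extension to higher $J$ [11]. In their scheme one state out of eleven is dark. Molecules of the wanted enantiomer in the other ten states are lost unless spontaneous emission happens to put them in that state.

In this work we construct an ESP scheme for every $J$ in which all sublevels are protected at once. We use the parallel loops of Refs. [8,9]. Each loop has its own dark-state condition, and in general these conditions are incompatible. Our main observation is that they coincide exactly when the laser acts on a suitable level and two reduced Rabi frequencies are equal. With a slow ramp of one microwave, the wanted enantiomer then passes through the pumping stage without loss. For $J=1$, the protected fraction of a level rises from at most $1/3$ to $1$. We also prove that the number of enantiomer-specific dark states is optimal, and that the direct extension of Ref. [11] to higher $J$ never gives more than one.

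Section II introduces the setup, derives the dark manifold, and bounds its size. Section III presents the ESP scheme, its yield and tolerances, and its applications. Section IV summarizes the results. The longer derivations are in the Appendices.

## II. Setup and Enantiomer-Specific Dark Manifold

### A. Setup

We consider an asymmetric-top molecule with handedness $s=L,R$ and three rotational levels. For any integer $J\ge0$, their states are

$$
|a,M\rangle=|J,\tau_a,M\rangle,\qquad |b,M\rangle=|J+1,\tau_b,M\rangle,\qquad |c,M\rangle=|J+1,\tau_c,M\rangle. \tag{1}
$$

The three transitions are assumed to be dipole allowed. In $J_{K_aK_c}$ notation, an example is $J_{0,J}$, $(J+1)_{0,J+1}$, $(J+1)_{1,J}$. We set $\hbar=1$, take the level energies in the order $\omega_a<\omega_b<\omega_c$, and write $\Pi_\mu$ for the projector on level $\mu$.

Three microwaves (MWs) drive the transitions:

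| MW | polarization | induced coupling |
|---|---|---|
| $\alpha$ | $({\bf e}_x+i{\bf e}_y)/\sqrt2$ | $(a,M)\leftrightarrow(b,M+1)$ |
| $\beta$ | ${\bf e}_z$ | $(a,M)\leftrightarrow(c,M)$ |
| $\eta$ | $({\bf e}_x-i{\bf e}_y)/\sqrt2$ | $(b,M+1)\leftrightarrow(c,M)$ |

Their frequencies obey $\omega_\beta=\omega_\alpha+\omega_\eta$. The detunings are $\delta=\omega_b-\omega_a-\omega_\alpha$ and $\Delta=\omega_c-\omega_a-\omega_\beta$.

### B. Enantiomer-specific dark manifold

We relabel the sublevels as

$$
|a_k\rangle=|a,k-J-1\rangle,\qquad |b_k\rangle=|b,k-J\rangle,\qquad |c_k\rangle=|c,k-J-1\rangle, \tag{2}
$$

and put $q_k=2J+2-k$. In the rotating-wave approximation, the rotating-frame Hamiltonian is (Appendix A)

$$
\begin{aligned}
H^{(s)}=\delta\,\Pi_b+\Delta\,\Pi_c+\frac12\sum_{k=0}^{2J+1}\Big[&\xi^{(s)}\Omega_\alpha\sqrt{k(k+1)}\,|b_k\rangle\langle a_k|+\Omega_\beta\sqrt{k\,q_k}\,|c_k\rangle\langle a_k|\\
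&+\Omega_\eta\sqrt{(k+1)q_k}\,|c_k\rangle\langle b_k|+{\rm H.c.}\Big].
\end{aligned} \tag{3}
$$

Here $\Omega_{\alpha,\beta,\eta}>0$ are reduced Rabi frequencies. The MW phases are chosen so that $\xi^{(L)}=1$ and $\xi^{(R)}=-1$.

The $6J+7$ states split into uncoupled blocks:

- $2J+1$ loops $\{|a_k\rangle,|b_k\rangle,|c_k\rangle\}$, with $k=1,\dots,2J+1$;
- the pair $\{|b_0\rangle,|c_0\rangle\}$, coupled by MW $\eta$;
- the isolated states $|c_{2J+2}\rangle$ and $|S\rangle:=|b_{-1}\rangle$.

Every sublevel of $a$ belongs to a closed loop.

A *dark state* is an eigenstate of $H^{(s)}$ with no component in level $c$. We denote the span of all dark states by $\mathbb D^{(s)}$ and its dimension by $d_s$. Dark states can be sought block by block.

We now take $\Omega_\beta=\Omega_\eta=:\Omega$ and define, in each loop,

$$
|D_k\rangle=\frac{\sqrt{k+1}\,|a_k\rangle-\sqrt k\,|b_k\rangle}{\sqrt{2k+1}},\qquad
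|B_k\rangle=\frac{\sqrt k\,|a_k\rangle+\sqrt{k+1}\,|b_k\rangle}{\sqrt{2k+1}}. \tag{4}
$$

Equation (3) gives

$$
\langle c_k|H^{(s)}|D_k\rangle=0,\qquad \langle c_k|H^{(s)}|B_k\rangle=\frac\Omega2\sqrt{(2k+1)q_k}\neq0, \tag{5}
$$

$$
\langle B_k|H^{(s)}|D_k\rangle=\frac{\sqrt{k(k+1)}}{2k+1}\left(\frac{\xi^{(s)}\Omega_\alpha}{2}-\delta\right). \tag{6}
$$

By Eq. (5), the only possible dark state of loop $k$ is $|D_k\rangle$. It is dark exactly when Eq. (6) vanishes. The bracket in Eq. (6) depends on neither $k$ nor $J$, so we choose

$$
\delta=\delta_0:=\Omega_\alpha/2. \tag{7}
$$

For the left-handed molecule, all $2J+1$ couplings (6) then vanish, and $H^{(L)}|D_k\rangle=-k\delta_0|D_k\rangle$. For the right-handed molecule none vanishes: their moduli lie between $\sqrt2\,\Omega_\alpha/3$ and $\Omega_\alpha/2$. Outside the loops, only $|S\rangle$ is dark. Thus, for every $J$, $\Delta$ and $\Omega>0$,

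$$
\mathbb D^{(L)}={\rm span}\{|D_1\rangle,\dots,|D_{2J+1}\rangle,|S\rangle\},\qquad \mathbb D^{(R)}={\rm span}\{|S\rangle\}. \tag{8}
$$

We call the span of the $|D_k\rangle$ the *chiral dark manifold*. Choosing $\delta=-\delta_0$ exchanges the enantiomers. The spectator $|S\rangle$ is dark for both, but it lies in level $b$ and does not affect the purity of level $a$.

The coincidence of the loops is special. For unequal $\Omega_\beta$ and $\Omega_\eta$, the single-loop condition of Ref. [10], applied to loop $k$, reads

$$
\delta=\frac{\Omega_\alpha}{2}\left[(k+1)\frac{\Omega_\eta}{\Omega_\beta}-k\frac{\Omega_\beta}{\Omega_\eta}\right], \tag{9}
$$

which holds for at most one $k$.

### C. Maximal size of the dark manifold

We next ask whether other levels or polarizations could do better. Consider any chiral loop of levels with angular momenta $J_a$, $J_b$, $J_c$, where $c$ is the level to be emptied by the laser. Let one MW drive each transition, with the three frequencies closing the loop. The amplitudes, phases, detunings and (possibly elliptical) polarizations are arbitrary. In Appendix B we prove that

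$$
|d_L-d_R|\le 2\min(J_a,J_b)+1. \tag{10}
$$

Equation (8) attains this bound for every $J$.

If all three MWs are linearly polarized, in any directions, Appendix B gives

$$
|d_L-d_R|\le6\quad\text{always},\qquad |d_L-d_R|\le1\quad\text{if } J_a=J_b=J_c-1. \tag{11}
$$

The second case is the configuration of Ref. [11] and its extension to all $J$.

An isotropically populated level has a density matrix with eigenvalues $1/(2J+1)$. No unitary preparation can therefore put more than this fraction of it into one dark state. Protecting the whole level requires $2J+1$ dark states, as in Eq. (8).

## III. ESP for Molecules with Arbitrary J

### A. Scheme

As in Refs. [10,11], a $\pi$-polarized laser couples level $c$ to an electronically excited level $e$. We give $e$ one more unit of angular momentum than $c$, so that the Rabi frequency $\Omega_{e,M}$ is nonzero for every sublevel of $c$. With laser detuning $\Delta_e$, the Hamiltonian is

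$$
H'^{(s)}=H^{(s)}+(\Delta+\Delta_e)\Pi_e+\frac12\sum_M\Omega_{e,M}\big(|e,M\rangle\langle c,M|+{\rm H.c.}\big). \tag{12}
$$

Level $e$ decays at rate $\gamma$ into $a$, $b$, $c$ and into undriven states $x_1,\dots,x_n$. Without collisions,

$$
\dot\rho=-i[H'^{(s)},\rho]+\sum_j\Big(A_j\rho A_j^\dagger-\tfrac12\{A_j^\dagger A_j,\rho\}\Big). \tag{13}
$$

We allow arbitrary branching ratios and require only that

$$
\sum_jA_j^\dagger A_j=\gamma\Pi_e,\qquad \sum_jA_j^\dagger\Pi_xA_j\ge p_x\gamma\Pi_e \tag{14}
$$

for some $p_x>0$. In words, each emission leads to an $x$ state with probability at least $p_x$.

The scheme has three steps, all at $\delta=\delta_0$.

1. The amplitude of MW $\alpha$ is raised linearly from $0$ to $\Omega_\alpha$ in a time $T$. For the left-handed molecule, $|D_k\rangle$ is the lower $\alpha$-dressed state of loop $k$, so the ramp takes $|a_k\rangle$ to $|D_k\rangle$.
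2. MWs $\beta$ and $\eta$ and the laser are applied for a time $t_p$. The states $|D_k\rangle$ of the left-handed molecule are unaffected. The right-handed molecule is pumped into the $x$ states and $|S\rangle$.
3. These three fields are switched off and the ramp is reversed, which returns $|D_k\rangle$ to $|a_k\rangle$.

Let $p_a^{(s)}$ be the population of level $a$. Appendices C and D prove our main result:

$$
p_a^{(L)}({\rm end})\ge\left[1-\frac{36\,(4J+3)^2}{(\Omega_\alpha T)^2}\right]p_a^{(L)}(0), \tag{15}
$$

$$
p_a^{(R)}({\rm end})\le2\exp\left(-\frac{p_x\,t_p}{2t_*}\right). \tag{16}
$$

The constant $t_*$, defined in Eq. (C1), is finite. It is the longest mean time that a right-handed molecule waits for its first spontaneous emission, starting from a driven state.

Equation (16) holds for every initial state. Equation (15) holds for every $t_p$ and every initial state without coherence between $a$ and the other levels, which includes all thermal states. The yield and purity in level $a$ therefore both tend to one as $T$ and $t_p$ grow. No pulse area has to be set, and levels $b$ and $c$ need not be emptied beforehand.

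The ramps serve only to increase the yield. With constant fields, Eq. (16) still holds. More than half of the left-handed population of level $a$ is then captured in the dark manifold, since $|\langle D_k|a_k\rangle|^2>1/2$.

### B. Illustration

For $J=1$, the chiral dark states are

$$
\frac{\sqrt2|a,-1\rangle-|b,0\rangle}{\sqrt3},\qquad\frac{\sqrt3|a,0\rangle-\sqrt2|b,1\rangle}{\sqrt5},\qquad\frac{2|a,1\rangle-\sqrt3|b,2\rangle}{\sqrt7}.
$$

We first compare with Ref. [11] in its own model. The fields are constant, all branching ratios are equal, and the initial state is an equal mixture of the $N$ rotational states.

In this model every dark state and every $x$ state is fed at the same rate. The remaining population decays to zero (Appendix C), so it is shared equally among these $d_L+n$ states. Each dark state ends with population

$$
\frac1N+\frac{N-d_L}{N(d_L+n)}=\frac{N+n}{N(d_L+n)}.
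$$

The final populations of the chiral dark states are therefore

$$
\frac{(2J+1)(6J+7+n)}{(6J+7)(2J+2+n)}\quad\text{(this work)},\qquad \frac{11+n}{11(1+n)}\quad\text{(Ref. [11])}. \tag{17}
$$

For $J=1$ and $n=1$ they are $42/65$ and $6/11$. A polyatomic molecule has many decay channels, and for $n\to\infty$ they become $3/13$ and $1/11$. In that limit our value increases toward $1/3$ with $J$, whereas a single dark state retains only $1/N$.

We next include collisions by adding $\kappa(I/N_{\rm tot}-\rho)$ to Eq. (13), as in Refs. [10,11]. Here $N_{\rm tot}$ counts all states. Let $P_a^{(s)}$ be the steady-state population of level $a$ under constant fields. Appendix C shows that the purity satisfies

$$
\varepsilon_a:=\frac{P_a^{(L)}}{P_a^{(L)}+P_a^{(R)}}\ge1-\frac{44\,\kappa t_*}{p_x}. \tag{18}
$$

Finally, we consider tuning errors, working to second order in weak $\beta$ and $\eta$ fields. For $\delta>0$, the lower dressed state of loop $k$ is

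$$
\cos\theta_k|a_k\rangle-\xi^{(s)}\sin\theta_k|b_k\rangle,\qquad \tan2\theta_k=\Omega_\alpha\sqrt{k(k+1)}/\delta .
$$

With a loop-phase error $\phi$, its coupling to $|c_k\rangle$ is proportional to $1-\xi^{(s)}z_k$, where

$$
z_k=\frac{\Omega_\eta}{\Omega_\beta}\,e^{i\phi}\sqrt{\frac{k+1}{k}}\,\tan\theta_k .
$$

Its energy is the same for both enantiomers, so the golden-rule loss rates are in the ratio $|1-z_k|^2/|1+z_k|^2$.

Write $\Omega_\eta/\Omega_\beta=1+\epsilon_\Omega$ and $\delta=\delta_0(1+\epsilon_\delta)$. At the working point, $z_k=1$ and $\partial\ln\tan\theta_k/\partial\ln\delta=-1/(2k+1)$. To leading order in the errors,

$$
\frac{\Gamma_k^{(L)}}{\Gamma_k^{(R)}}\simeq\frac14\left[\Big(\epsilon_\Omega-\frac{\epsilon_\delta}{2k+1}\Big)^2+\phi^2\right]. \tag{19}
$$

These tolerances do not tighten as $J$ increases.

The pumping speed does depend on $J$. At the working point, the squared coupling of the right-handed lower dressed state to $|c_k\rangle$ is $\Omega^2q_kk(k+1)/(2k+1)$. That of the upper dressed state is smaller by a factor $4k(k+1)$. This weakly coupled branch is the one that step 3 returns to level $b$.

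### C. Two levels with J and one with J+1

The scheme also applies when $c$ has angular momentum $J\ge1$. This covers the three levels of Ref. [11], with the laser moved to one of the $J=1$ levels.

Let $\beta$ drive $(a,M)\leftrightarrow(c,M+1)$, and let $\eta$ be polarized along $z$. The Hamiltonian is again Eq. (3), now with $|c_k\rangle=|c,k-J\rangle$ and $q_k=2J+1-k$ (Appendix A). All $2J+1$ states $|D_k\rangle$ remain dark for the left-handed molecule, and Eq. (15) is unchanged.

The last loop is now open, because $q_{2J+1}=0$. Hence $\mathbb D^{(R)}$ is spanned by $|a,J\rangle$ and $|b,\pm(J+1)\rangle$, and one run leaves right-handed molecules in $|a,J\rangle$.

To remove them, we alternate runs in which all fields are rotated by $\pi$ about the $x$ axis. A rotation preserves handedness, so level $a$ of the left-handed molecule is protected in every run. For the right-handed molecule, the rotated run protects $|a,-J\rangle$ instead of $|a,J\rangle$. The survivors in level $a$ must therefore emit at least one photon, and a fraction of at least $p_x$ is removed.

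In the limit of long $T$ and $t_p$, after $\nu$ runs we have $p_a^{(R)}\le(1-p_x)^{\nu-1}$, with no loss of left-handed population from level $a$.

### D. Applications of ESP

The applications proposed in Refs. [10,11] carry over, with level $a$ as the readout level. A state-selective ionization of level $a$ after pumping extracts only left-handed molecules. By Eq. (15), essentially all those that began in this level are available for extraction.

For enantiodetection, one repeats the measurement with the phase of one MW shifted by $\pi$. This exchanges $H^{(L)}$ and $H^{(R)}$ exactly. For long $t_p$, the ratio of the two level-$a$ signals equals the ratio of the enantiomer abundances, so no enantiopure reference is needed.

## IV. Summary and Discussions

We have shown that three MWs and one laser can keep one enantiomer in a rotational level of any $J$, without loss, while removing the other from that level. The mechanism is a dark manifold of dimension $2J+1$, which appears at $\Omega_\beta=\Omega_\eta$ and $\delta=\Omega_\alpha/2$. This dimension is the maximum allowed by Eq. (10). Linear polarizations cannot approach it at large $J$.

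As in Ref. [11], we have used the rotating-wave approximation and assumed degenerate sublevels, pure polarizations and a uniform loop phase. We have neglected off-resonant levels and hyperfine structure, which will limit the usable Rabi frequencies in a given molecule. The time needed to reach a given error depends on $J$, and we do not claim that it is optimal. Unlike the coherent methods [8,9], ESP scatters the unwanted enantiomer over many states. In return, its purity depends on neither the initial populations nor the pulse areas.

## Appendix A: Derivation of the Hamiltonian (3)

The field of MW $\zeta$ is $\mathcal E_\zeta{\bf e}_\zeta e^{-i(\omega_\zeta t+\varphi_\zeta)}+{\rm c.c.}$ Let $\mu_\pm=\mu_x\pm i\mu_y$. The Wigner–Eckart theorem [12] gives

$$
\begin{aligned}
\langle b,M+1|\mu_+|a,M\rangle&=\mu_{ba}\sqrt{(J+M+1)(J+M+2)},\\
\langle c,M|\mu_z|a,M\rangle&=\mu_{ca}\sqrt{(J+M+1)(J+1-M)},\\
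\langle c,M|\mu_-|b,M+1\rangle&=\mu_{cb}\sqrt{(J+M+2)(J+1-M)},
\end{aligned} \tag{A1}
$$

where the prefactors do not depend on $M$. With $k=J+M+1$, the three roots are $\sqrt{k(k+1)}$, $\sqrt{kq_k}$ and $\sqrt{(k+1)q_k}$.

We pass to the frame generated by $\omega_a\Pi_a+(\omega_a+\omega_\alpha)\Pi_b+(\omega_a+\omega_\beta)\Pi_c$ and keep the time-independent terms. The reduced Rabi frequencies are

$$
\Omega_\alpha=\sqrt2\,\mathcal E_\alpha|\mu_{ba}|,\qquad\Omega_\beta=2\mathcal E_\beta|\mu_{ca}|,\qquad\Omega_\eta=\sqrt2\,\mathcal E_\eta|\mu_{cb}|.
$$

One overall phase change per level makes the $\beta$ and $\eta$ couplings positive. The $\alpha$ coupling then carries the phase of $-\mu_{ba}\mu_{cb}\mu_{ca}^*\,e^{-i(\varphi_\alpha+\varphi_\eta-\varphi_\beta)}$. The dipole product has opposite signs for the two enantiomers [1]. Setting this phase to zero for $s=L$ gives Eq. (3).

For Sec. III C, the last two lines of Eq. (A1) are replaced by

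$$
\begin{aligned}
\langle c,M+1|\mu_+|a,M\rangle&\propto\sqrt{(J+M+1)(J-M)},\\
\langle c,M+1|\mu_z|b,M+1\rangle&\propto\sqrt{(J+M+2)(J-M)}.
\end{aligned}
$$

These have the same form, with $q_k=2J+1-k$.

If the order of two levels is reversed, the MW between them must have the opposite helicity, and its frequency enters the frame with a minus sign. Equation (3) is unchanged.

## Appendix B: Proof of the bounds (10) and (11)

For any loop and any polarizations, we can write

$$
H^{(s)}=h^{(s)}+\Delta\Pi_c+V+V^\dagger,\qquad h^{(s)}=\delta\Pi_b+\xi^{(s)}(W+W^\dagger).
$$

Here $W$ maps $a$ to $b$, and $V$ maps $a\oplus b$ to $c$. The dark states are the eigenvectors of $h^{(s)}$ in $a\oplus b$ that $V$ annihilates (see also Ref. [13]). If $\delta=0$, then $h^{(R)}=-h^{(L)}$ and $d_L=d_R$. We therefore assume $\delta\ne0$.

### 1. Arbitrary polarizations

We use the Morris–Shore decomposition [14]. For each singular value $w>0$ of $W$, let $U_w\subset a$ be the eigenspace of $W^\dagger W$ with eigenvalue $w^2$, and let $n_w$ be its dimension. For $u\in U_w$, put $\tilde u=Wu/w$. The vectors

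$$
u_-=\cos\theta\,u-\xi^{(s)}\sin\theta\,\tilde u,\qquad u_+=\sin\theta\,u+\xi^{(s)}\cos\theta\,\tilde u, \tag{B1}
$$

with $\tan2\theta=2w/\delta$ and $0<\theta<\pi/2$, have energies $\delta/2\mp\sqrt{\delta^2/4+w^2}$, respectively.

These energies are distinct for different $w$ or different branches. They also differ from the energies $0$ and $\delta$ of $\ker W\subset a$ and $\ker W^\dagger\subset b$. The two kernels contribute equally to $d_L$ and $d_R$.

Let $X_\pm^{(s)}$ be the subspace of those $u\in U_w$ for which $Vu_\pm=0$. If $u$ lies in both $X_+^{(L)}$ and $X_-^{(L)}$, then $Vu=V\tilde u=0$. Such a $u$ also lies in $X_\pm^{(R)}$. Hence

$$
\begin{aligned}
\dim X_+^{(L)}+\dim X_-^{(L)}&\le n_w+\dim\big(X_+^{(L)}\cap X_-^{(L)}\big)\\
&\le n_w+\dim X_+^{(R)}+\dim X_-^{(R)}.
\end{aligned}
$$

Summing over $w$ gives

$$
d_L-d_R\le{\sum_w}'\,n_w\le{\rm rank}\,W, \tag{B2}
$$

where the primed sum includes only those $w$ for which $L$ has a dark state. The same argument holds with $L$ and $R$ exchanged. Since ${\rm rank}\,W\le2\min(J_a,J_b)+1$, Eq. (10) follows.

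### 2. Linear polarizations

Suppose first that the three polarization vectors are coplanar. A rotation by $\pi$ about the normal to their plane sends $(W,V)$ to $(-W,-V)$. Changing the sign of the $c$ states then turns $H^{(L)}$ into $H^{(R)}$, so $d_L=d_R$.

Otherwise, take $z$ along the polarization of $\alpha$. The transverse parts of the other two polarizations are nonzero, and their azimuths satisfy $e^{2i(\chi_\beta-\chi_\eta)}\ne1$.

The operator $W$ conserves $M$. With $J=\min(J_a,J_b)$, its singular values are proportional to $|M|$ if $J_a=J_b$, and to $\sqrt{(J+1)^2-M^2}$ otherwise. Each $U_w$ is thus spanned by $|a,\pm m\rangle$ for one value of $m$, and $n_w\le2$.

For $m\ge2$, $V$ maps the dressed states with $M=m$ and $M=-m$ into orthogonal subspaces. A dark state can then exist only if a dressed state $y_a|a,M\rangle+y_b|b,M\rangle$ of definite $M$ is dark. Here $y_ay_b\ne0$ by Eq. (B1). The vanishing of its images in $|c,M\pm1\rangle$ requires, for both signs,

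$$
y_a\,g_\beta\,e^{\mp i\chi_\beta}C^a_\pm+y_b\,g_\eta\,e^{\mp i\chi_\eta}C^b_\pm=0. \tag{B3}
$$

The constants $g_\beta$ and $g_\eta$ are nonzero, and $C^\mu_\pm=\langle J_\mu,M;1,\pm1|J_c,M\pm1\rangle$.

*Case $J_a=J_b=J$.* Here $C_\pm^a=C_\pm^b$, and these coefficients are nonzero for $|M|\le J-2$. The two equations (B3) would then force $e^{2i(\chi_\beta-\chi_\eta)}=1$, which is excluded. Only $m=1,J-1,J$ can contribute to Eq. (B2), giving at most six.

*Case $J_a\neq J_b$.* By symmetry take $J_a=J$ and $J_b=J+1$, so that $J_c$ is $J$ or $J+1$. For $|M|\le J-1$ the coefficients are nonzero. For either $J_c$,

$$
\left|\frac{C^b_\pm}{C^a_\pm}\right|^2={\rm const}\times\frac{J+1\mp M}{J+1\pm M},
$$

with the same constant for both signs. Equation (B3) makes these two ratios equal, so $M=0$. Only $m=0,1,J$ can contribute, giving at most five.

*Case $J_a=J_b=J_c-1$.* Now $C_\pm^a=C^b_\pm\ne0$ for all $M$. No dressed state of definite $M$ is dark, and only $m=1$ remains.

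For a dark superposition of $M=\pm1$, the images in $|c,\pm2\rangle$ must vanish, which fixes $|y_a/y_b|=|g_\eta/g_\beta|$. The two branches (B1) have $|y_a/y_b|=\cot\theta$ and $\tan\theta$. These differ for $\delta\ne0$, so at most one branch qualifies. That branch is two-dimensional and not entirely dark. Each enantiomer therefore has at most one dark state with $w>0$, which completes the proof of Eq. (11).

## Appendix C: Derivation of Eqs. (16) and (18)

Fix $s$. Let $Q$ project onto the orthogonal complement of $\mathbb D^{(s)}$ in $a\oplus b\oplus c\oplus e$, and put $K=H'^{(s)}-i\gamma\Pi_e/2$. Then $K$ commutes with $Q$.

The operator $K$ has no real eigenvalue on the range of $Q$. To see this, suppose $K\psi=E\psi$ with $E$ real. The imaginary part of $\langle\psi|K|\psi\rangle$ gives $\Pi_e\psi=0$. The $e$ components of the eigenvalue equation then give $\Omega_{e,M}\langle c,M|\psi\rangle=0$, so $\Pi_c\psi=0$. Thus $\psi$ is dark, which contradicts $Q\psi=\psi$.

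All eigenvalues on this range therefore have negative imaginary part, and

$$
Y=\int_0^\infty e^{iK^\dagger t}Q\,e^{-iKt}\,dt,\qquad t_*=\|Y\| \tag{C1}
$$

are finite. The operator $Y$ solves $i(K^\dagger Y-YK)=-Q$, which splits into blocks of dimension at most four. In the main text, $t_*$ refers to $s=R$.

Under Eq. (13), an observable $O$ evolves with the generator

$$
\mathcal G(O)=i(K^\dagger O-OK)+\sum_jA_j^\dagger OA_j .
$$

Equation (14), together with $Y\le t_*Q$ and $Q\le I-\Pi_x$, gives

$$
\mathcal G(Y)\le-Q+t_*\gamma\Pi_e,\qquad\mathcal G(Q)\le-p_x\gamma\Pi_e .
$$

Hence $F=Y+(t_*/p_x)Q$ satisfies

$$
\mathcal G(F)\le-Q,\qquad \frac{t_*}{p_x}Q\le F\le\frac{2t_*}{p_x}Q .
$$

It follows that $d\langle F\rangle/dt\le-\langle Q\rangle\le-(p_x/2t_*)\langle F\rangle$. Integration gives

$$
\langle Q\rangle_t\le2e^{-p_xt/2t_*}\langle Q\rangle_0,\qquad\int_0^\infty\langle Q\rangle_t\,dt\le\frac{2t_*}{p_x}\langle Q\rangle_0 . \tag{C2}
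$$

For $s=R$, Eq. (8) implies $\Pi_a\le Q$. This $Q$ also commutes with the Hamiltonian during step 3, so $\langle Q\rangle$ cannot grow there. This proves Eq. (16).

With collisions, the steady state is $\kappa\int_0^\infty e^{-\kappa t}\rho_0(t)\,dt$, where $\rho_0(t)$ solves Eq. (13) from $I/N_{\rm tot}$. For $s=R$ the rank of $Q$ is $8J+11$, so Eq. (C2) gives

$$
P_a^{(R)}\le\frac{2\kappa t_*(8J+11)}{p_xN_{\rm tot}}.
$$

For $s=L$, we expand the solution of Eq. (13) in the number of emissions. Every term is a positive operator. Keeping only the term without emission gives $\rho_0(t)\ge\sum_k|D_k\rangle\langle D_k|/N_{\rm tot}$, and so $P_a^{(L)}\ge(2J+1)/(2N_{\rm tot})$. Therefore

$$
1-\varepsilon_a\le\frac{P_a^{(R)}}{P_a^{(L)}}\le\frac{4(8J+11)}{2J+1}\,\frac{\kappa t_*}{p_x}\le\frac{44\,\kappa t_*}{p_x}.
$$

## Appendix D: Derivation of Eq. (15)

During step 1, the states $|a_k\rangle$ and $|b_k\rangle$ of the left-handed molecule form a two-level system. Put $\lambda=2\sqrt{k(k+1)}$ and $f=t/T$. The gap is $g=\delta_0\sqrt{1+\lambda^2f^2}$, and the mixing angle obeys $\tan2\theta=\lambda f$. The lower eigenstate goes from $|a_k\rangle$ to $|D_k\rangle$.

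With dynamical phases removed, the amplitudes $u$ and $v$ of the lower and upper eigenstates satisfy

$$
\dot v=\dot\theta e^{i\Phi}u,\qquad\dot u=-\dot\theta e^{-i\Phi}v,\qquad\dot\Phi=g,\qquad v(0)=0 .
$$

The function

$$
r=\frac{\dot\theta}{g}=\frac{\lambda}{\Omega_\alpha T}\,(1+\lambda^2f^2)^{-3/2}
$$

is decreasing. We integrate $\dot v=-iru\,d(e^{i\Phi})/dt$ by parts. Using $|u|,|v|\le1$ and $\theta<\pi/4$, we obtain

$$
|v(T)|\le r(0)+r(T)+\int_0^T\big(|\dot r|+r\dot\theta\big)dt\le\Big(2+\frac\pi4\Big)r(0).
$$

Since $\lambda<2k+1\le4J+3$,

$$
|v(T)|^2\le\epsilon:=\frac{9(4J+3)^2}{(\Omega_\alpha T)^2}.
$$

The Hamiltonian is real, so the propagator of step 3 is the transpose of that of step 1 and obeys the same bound.

In step 2, the evolution without emission, $e^{-iKt_p}$, multiplies $|D_k\rangle$ by a phase and is a contraction on the orthogonal complement. The amplitude to start and end in $|a_k\rangle$ without emission thus has modulus at least $(1-\epsilon)-\epsilon$. Its square is at least $1-4\epsilon$; for $\epsilon>1/4$ this statement is trivial.

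Evolution without emission does not mix different $k$, so the bound holds for any state in level $a$. Terms with emissions, and initial population outside level $a$, can only add to the final population. This proves Eq. (15).
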